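\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{rmq}{Remark}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\bydef}{\overset{def}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\def\div{\operatorname{div}}

\begin{document}

\title{Sharp threshold for the energy equality for the\\ Navier-Stokes Equations with Horizontal Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the integrability threshold for the energy equality among distributional solutions of the Navier-Stokes equations without vertical viscosity, in every dimension $d\geq2$. Every solution in $L^4_{t,x}$ has finite dissipation and satisfies the energy equality, with no assumption on its derivatives. In the opposite direction, we construct on the torus a nonzero solution which starts from rest and belongs to $\mathcal C_tL^q$ for all $q<4$. More generally, for $q<\infty$, the condition $u\in L^p_tL^q$ forces a finite energy solution to satisfy the energy equality if and only if $q\geq4$ and $\frac1p+\frac1q\leq\frac12$. We also construct a nonzero solution in $\mathcal C_tL^2$, starting from rest, whose horizontal gradient belongs to $\mathcal C_tL^q$ for all $q<2$.
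\end{abstract}

\noindent{\it keywords:} Navier-Stokes system, Horizontal dissipation, Energy equality, Onsager problem, Convex integration, Non-uniqueness.

\tableofcontents

\section{Introduction and main results}

In many models of the ocean and the atmosphere, the vertical eddy viscosity is negligible compared with the horizontal one. Dropping it leads to the system
\begin{equation}\label{NSh}
\left\{\begin{array}{l}
\partial_tu+\div(u\otimes u)-\Delta_hu+\nabla P=0\quad\text{in }(0,T)\times\Omega,\\
\div u=0,\\
u_{|t=0}=u_0.
\end{array}\right.\tag{$NS_h$}
\end{equation}
Here $d\geq2$, the domain $\Omega$ is $\R^d$ or $\T^d$, $\nabla_h=(\partial_1,\dots,\partial_{d-1})$ and $\Delta_h=\nabla_h\cdot\nabla_h$. Smooth solutions satisfy
\begin{equation}\label{EE}
\frac12\norm{u(t)}_{L^2}^2+\int_0^t\norm{\nabla_hu(t')}_{L^2}^2dt'=\frac12\norm{u_0}_{L^2}^2 .
\end{equation}

\noindent Given a divergence free $u_0\in L^2(\Omega)$, we call \emph{weak solution} any divergence free $u\in L^2((0,T)\times\Omega)$ such that
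$$\int_0^T\!\!\int_\Omega\Big(u\cdot(\partial_t\varphi+\Delta_h\varphi)+u\otimes u:\nabla\varphi\Big)+\int_\Omega u_0\cdot\varphi(0)=0$$
for every divergence free $\varphi\in C_c^\infty([0,T)\times\Omega)$. It has \emph{finite energy} if $u\in L^\infty_TL^2$. Nothing is assumed about $\nabla_hu$. The Onsager problem for \eqref{NSh} is to find the threshold which separates the classes of weak solutions where \eqref{EE} always holds from those where it can fail.\\

\noindent For the classical Navier-Stokes equations, J.-L. Lions \cite{Lions} proved the energy equality for Leray solutions in $L^4_TL^4$, and M. Shinbrot \cite{Shinbrot} extended it to
\begin{equation}\label{LS}
u\in L^p_TL^q,\qquad q\geq4,\qquad\frac1p+\frac1q\leq\frac12 .
\end{equation}
G. P. Galdi \cite{Galdi} later showed that Lions' theorem remains true for distributional solutions. For the Euler equations, on the other hand, the criterion involves one third of a derivative \cite{CET}.\\

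\noindent System \eqref{NSh} lies between these two models. Its well-posedness theory relies on vertical regularity \cite{CDGG,Iftimie,Paicu}, and its energy balance has been studied only recently. J. Demmel and E. Wiedemann \cite{DW} proved \eqref{EE} on $\R^2$ for all finite energy solutions with $\nabla_hu\in L^2_TL^2$. In dimension three, Y. Ye, W. Wei and Y. Wang \cite{YWW} obtained it under the same assumptions together with \eqref{LS}. The work closest to ours is that of S. Liang \cite{Liang}, who asked how little regularity is needed for \eqref{EE} when the dissipation is not known to be finite. For $d=2$, he proved it for finite energy solutions in $L^4_TL^4$ which also have one third of a vertical derivative, in the sense that $u\in L^3_TB^{1/3,v}_{3,c_0}$.\\

\noindent On the negative side, the convex integration method of C. De Lellis and L. Sz\'ekelyhidi \cite{DS} has been extended to the classical Navier-Stokes equations \cite{BV,CL1,CL2}, to models with vertical viscosity \cite{LX} and to the primitive equations \cite{BMT}. The planar solutions of A. Cheskidov and X. Luo \cite{CL1,CL2} also solve \eqref{NSh} on $\T^3$. They belong to $L^p_TL^\infty$ or to $\mathcal C_TL^p$ with $p<2$, and neither class controls the energy. To our knowledge, no finite energy solution of \eqref{NSh} violating \eqref{EE} appears in the literature.\\

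\noindent We settle both sides of the problem. Our first result shows that no derivative is needed, in any direction.

\begin{theo}{\textbf{(Energy equality)}}\label{th1}\\
Let $d\geq2$ and $\Omega=\T^d$ or $\R^d$. If a weak solution $u$ of \eqref{NSh} belongs to $L^4((0,T)\times\Omega)$, then $u\in\mathcal C([0,T];L^2)$, $\nabla_hu\in L^2_TL^2$, and \eqref{EE} holds for all $t\in[0,T]$.
\end{theo}

\noindent In particular, all bounded periodic solutions satisfy \eqref{EE}. Our main result shows that the exponent $4$ is optimal.

\begin{theo}{\textbf{(Failure of the energy equality)}}\label{th2}\\
Let $d\geq2$, $\Omega=\T^d$ and $T=1$. For each of the following two properties, there exists a nonzero weak solution $u\in\mathcal C([0,1];L^2)$ of \eqref{NSh}, with $u(0)=u(1)=0$, which has that property.
\begin{itemize}
\item[(i)] For a prescribed $b\in[0,1)$, we have $u\in L^p_TL^q$ whenever $2\leq p\leq\infty$, $2\leq q<\infty$ and
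$$\frac bp+\frac{2-b}q>\frac12 .$$
When $b=0$, we have $u\in\mathcal C([0,1];L^q)$ for all $q<4$.
\item[(ii)] $\nabla_hu\in\mathcal C([0,1];L^q)$ for all $q<2$.
\end{itemize}
\end{theo}

\noindent Together, the two theorems identify the Lions-Shinbrot range as the exact one.

\begin{cor}{\textbf{(Sharp threshold)}}\label{cor}\\
Let $d\geq2$, $1\leq p\leq\infty$ and $1\leq q<\infty$. Consider the finite energy weak solutions of \eqref{NSh} which belong to $L^p(0,1;L^q(\T^d))$. The following are equivalent:
\begin{itemize}
\item[(a)] all of them satisfy \eqref{EE};
\item[(b)] the only one with $u_0=0$ is $u=0$;
\item[(c)] $q\geq4$ and $\frac1p+\frac1q\leq\frac12$.
\end{itemize}
\end{cor}

\begin{rmq}
With full viscosity, three-dimensional solutions are unique in $\mathcal C_TL^3$ (see \cite{FLT}). By Theorem \ref{th2}(i), this fails without vertical viscosity, even for $3<q<4$. Theorem \ref{th2}(ii) shows that, in the periodic setting, the hypothesis $\nabla_hu\in L^2_TL^2$ of \cite{DW} cannot be replaced by $\nabla_hu\in L^\infty_TL^q$ with $q<2$.
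\end{rmq}

\begin{rmq}
Our counterexamples are periodic, and they do not cover the case $q=\infty$, $p<2$. We make no claim about existence or uniqueness in the class $\nabla_hu\in L^2_TL^2$.
\end{rmq}

\noindent The proof of Theorem \ref{th1} starts, as in \cite{Liang}, from the energy balance of a vertical truncation of $u$. In the vertical commutator we use the identity $\partial_du^d=-\nabla_h\cdot u^h$. This device goes back to \cite{CDGG}; see also \cite[Lemma 3]{DH} and, for the energy equality, \cite{DW,YWW}. Since $\nabla_hu$ is not known to be a function, we apply it one frequency at a time. This gives a recursive inequality which forces the truncated dissipations to be bounded.\\

\noindent For Theorem \ref{th2} it is enough to work in two variables $(x,z)$. We write the error of an approximate solution as $\partial_xR\,e_1$ with a scalar $R\geq0$, and we remove it by adding a horizontal velocity of size $\sqrt R$ which oscillates in $z$. Viscosity does not see this oscillation, but two difficulties arise.
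\begin{itemize}
\item Wherever $\partial_xu^2\neq0$, the flow tilts the oscillation and viscosity destroys it. We therefore first insert a fine oblique laminate. It moves almost all of $R$ to a set on which $\partial_xu^2$ vanishes exactly.
\item The oscillation leaves an error of order one, which no small horizontal stress can represent. We let its effect accumulate for a short time. We then tilt the oscillation on purpose to a horizontal frequency $\lambda$, cancel the accumulated effect, and tilt it back. This needs a stress of size $\lambda$ during a fraction $\lambda^{-2}$ of the time. The new stress is thus small in $L^r$ for $r<2$, and its square root is small in $L^q$ for $q<4$.
\end{itemize}
Subsolutions and localized plane waves are used in the spirit of \cite{DS}. Temporal correctors and concentrated profiles appear in \cite{BV,CL1}, and the tilting of a wave by a shear is the classical Kelvin-Orr mechanism.\\

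\noindent Section 2 contains the notations and three elementary lemmata. In Section 3 we estimate the energy flux and carry out the two steps just described. The theorems and the corollary are proved in Section 4.

\section{Functional framework}
\subsection{Notations and subsolutions}

We take $\T=\R/2\Z$. Let $\chi$ be smooth and even, with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $j\geq0$ we set $S_j\bydef\chi(2^{-j}D_d)$. On both domains,
$$S_jf=\int_\R K_j(y)f(\cdot-ye_d)\,dy,\qquad K_j(y)=2^jK(2^jy),$$
where $K$ is a Schwartz function of integral one. We also write
$$r_j(f,g)\bydef S_j(fg)-S_jf\,S_jg .$$

\noindent In everything that concerns Theorem \ref{th2}, the variables are $(t,x,z)\in[0,1]\times\T^2$, and
$$\nabla^\perp\bydef(-\partial_z,\partial_x),\qquad\mathcal N(u)\bydef\partial_tu+u\cdot\nabla u-\partial_x^2u .$$
All the functions will be even or odd in $x$ and in $z$. They are therefore determined by their values on $Q\bydef(0,1)^3$, and we put
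$$\norm f_{p,q}\bydef\norm f_{L^p(0,1;L^q((0,1)^2))}.$$
This norm is non-decreasing in $p$ and $q$. The \emph{slices} of a set $E\subset Q$ are the sets $\{(x,z):(t,x,z)\in E\}$. If $Y$ is $1$-periodic with mean zero in a variable $\theta$, then $\partial_\theta^{-1}Y$ denotes its primitive with mean zero.

\begin{defin}
A \emph{subsolution} is a pair $(\psi,R)$ of functions in $C_c^\infty((0,1)\times\T^2)$ with the following properties. The function $\psi$ is odd in $x$ and in $z$, the function $R$ is non-negative and even in $x$ and in $z$, and $u=\nabla^\perp\psi$ satisfies
$$\mathcal N(u)+\partial_xR\,e_1+\nabla P=0$$
for some smooth $P$ on $[0,1]\times\T^2$.
\end{defin}

\noindent The velocities associated with $\tilde\psi$ and $\psi_n$ are denoted by $\tilde u$ and $u_n$.

\begin{defin}
An open set $O\subset Q$ is \emph{flat} for $u$ if $u^2=V(t,z)$ on $O$, where $V$ is smooth on $[0,1]\times\R$ and bounded together with its derivatives. A function $a$ is \emph{adapted} to $u$ if it is a finite sum of functions $a_O\in C_c^\infty(O)$, where the sets $O$ are flat and pairwise disjoint.
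\end{defin}

\subsection{Three auxiliary Lemmata}

We begin with a commutator estimate. The norms are taken over $(0,T)\times\Omega$.

\begin{lemma}\label{comm}
Let $u\in L^2\cap L^4$ be divergence free, and let $\mathcal D_m\bydef\norm{\nabla_hS_mu}_{L^2}$. Then
$$\norm{r_j(u^d,u)}_{L^{4/3}}\lesssim\norm u_{L^4}\sum_{m\geq j}2^{-m}\mathcal D_m .$$
\end{lemma}

\begin{proof}
Let $\delta_yf=f(\cdot-ye_d)-f$. We have
$$r_j(u^d,u)=\int_\R K_j(y)\,\delta_yu^d\,\big(u(\cdot-ye_d)-S_ju\big)\,dy,$$
and hence
$$\norm{r_j(u^d,u)}_{L^{4/3}}\lesssim\norm u_{L^4}\int_\R|K_j(y)|\norm{\delta_yu^d}_{L^2}dy .$$
Incompressibility gives $\norm{\partial_dS_mu^d}_{L^2}\lesssim\mathcal D_m$. The symbol of $S_m-S_{m-1}$ lies between $0$ and that of $S_m$, and it vanishes for $|\xi_d|\leq2^{m-1}$. Therefore
$$\norm{\delta_yu^d}_{L^2}\leq|y|\norm{\partial_dS_ju^d}_{L^2}+2\sum_{m>j}\norm{(S_m-S_{m-1})u^d}_{L^2}\lesssim|y|\mathcal D_j+\sum_{m>j}2^{-m}\mathcal D_m .$$
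It remains to integrate against $|K_j|$.
\end{proof}

\noindent Next we explain how errors are turned into a stress. Let $f=(f^1,f^2)$ be smooth on $[0,1]\times\T^2$, with $f^1$ odd in $x$ and even in $z$, and $f^2$ even in $x$ and odd in $z$. We set
$$\mathcal Kf\bydef\int_0^xf^1(t,x',z)\,dx'-\int_0^zf^2(t,x,z')\,dz' .$$
Both integrals are periodic and even in $x$ and in $z$, and
\begin{equation}\label{K}
f=\partial_x(\mathcal Kf)\,e_1+\nabla\int_0^zf^2\,dz' .
\end{equation}

\begin{lemma}\label{absorb}
Let $(\psi,R)$ be a subsolution and let $\phi,\Sigma,\varpi\in C_c^\infty(Q)$. Extend $\phi$ oddly, and $\Sigma,\varpi$ evenly, in $x$ and in $z$. Put $w=\nabla^\perp\phi$ and
\begin{equation}\label{f}
f\bydef\partial_tw+(u+w)\cdot\nabla w+w\cdot\nabla u-\partial_x^2w+\partial_x\Sigma\,e_1+\nabla\varpi .
\end{equation}
Suppose that $M=M(t,z)$ is continuous and positive on $[0,1]^2$, and that
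$$R+\Sigma\geq-M,\qquad|\mathcal Kf|\leq M\qquad\text{on }Q.$$
Then there is a subsolution $(\psi+\phi,\tilde R)$ with $\tilde R\leq R+\Sigma+4M$ on $Q$. We may also require that $\tilde R>0$ on a prescribed compact subset of $Q$.
\end{lemma}

\begin{proof}
Choose a smooth $M'(t,z)$, even and periodic in $z$, with $2M<M'<3M$. Choose $\vartheta\in C_c^\infty(0,1)$ with $0\leq\vartheta\leq1$, equal to $1$ at all the times which occur in the supports of $\phi,\Sigma,\varpi$ or in the prescribed compact set. Let
$$\tilde R=R+\Sigma-\mathcal Kf+\vartheta(t)M'(t,z).$$
The last term does not depend on $x$, so the equation follows from \eqref{K}. Where $\vartheta=1$ we have $\tilde R>0$, and elsewhere $\tilde R\geq R\geq0$. The upper bound is immediate.
\end{proof}

\begin{lemma}\label{osc}
Let $Y(y,\theta)$ be of class $C^1$ on $[0,1]\times\R$, and $1$-periodic with mean zero in $\theta$. For $y\in[0,1]$, $\theta_0\in\R$ and $\Lambda\neq0$,
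$$\Big|\int_0^yY(y',\theta_0+\Lambda y')\,dy'\Big|\lesssim|\Lambda|^{-1}\norm Y_{C^1}.$$
\end{lemma}

\begin{proof}
With $Z=\partial_\theta^{-1}Y$, the integrand equals $\Lambda^{-1}\big(\frac d{dy'}[Z(y',\theta_0+\Lambda y')]-\partial_yZ\big)$.
\end{proof}

\section{The main estimates}
\subsection{The energy flux}

\begin{prop}\label{flux}
Let $u$ be as in Theorem \ref{th1}. Then $S_ju\in\mathcal C([0,T];L^2)$ and $\mathcal D_j\leq C(u)2^{j/2}$. Moreover, there is a sequence $\eps_j\to0$ such that, for all $t\in[0,T]$,
\begin{equation}\label{fluxest}
\Big|\frac12\norm{S_ju(t)}_{L^2}^2+\int_0^t\norm{\nabla_hS_ju}_{L^2}^2-\frac12\norm{S_ju_0}_{L^2}^2\Big|\leq\eps_j\sum_{m\geq j}2^{j-m}\mathcal D_m .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathbb P$ be the Leray projector. We have $u\otimes u\in L^2_{t,x}$ and
$$\partial_tS_ju-\Delta_hS_ju=-\sum_{i=1}^d\partial_i\mathbb PS_j(u^iu).$$
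After a sharp Fourier truncation to $|\xi_h|\leq N$, the field $S_ju$ belongs to $H^1(0,T;L^2)$, and we may perform the energy estimate. The terms with $i<d$ are absorbed by Young's inequality. The term with $i=d$ is at most $C2^j\norm{u\otimes u}_{L^2_{t,x}}\norm u_{L^2_{t,x}}$. The same estimate on $N<|\xi_h|\leq N'$ shows that the truncations converge in $\mathcal C_TL^2$, and that their horizontal gradients converge in $L^2_{t,x}$. This proves the first two assertions.

It also shows that the quantity inside the absolute value in \eqref{fluxest} equals
$$\sum_{i=1}^d\int_0^t\!\!\int_\Omega S_j(u^iu)\cdot\partial_iS_ju=\sum_{i=1}^d\int_0^t\!\!\int_\Omega r_j(u^i,u)\cdot\partial_iS_ju .$$
Here we used that $\int(S_ju\cdot\nabla S_ju)\cdot S_ju=0$, since $S_ju(t)$ is divergence free and belongs to $H^1\cap L^4$ for almost every $t$.

The terms with $i<d$ are bounded by $\norm{r_j(u^i,u)}_{L^2_{t,x}}\mathcal D_j$, and the first factor tends to zero because $u\in L^4_{t,x}$. By Lemma \ref{comm}, the term with $i=d$ is at most
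$$C\norm u_{L^4_{t,x}}\Big(2^{-j}\norm{\partial_dS_ju}_{L^4_{t,x}}\Big)\sum_{m\geq j}2^{j-m}\mathcal D_m .$$
The operators $2^{-j}\partial_dS_j$ are uniformly bounded on $L^4_{t,x}$ and tend to zero on test functions. Hence the factor in parentheses tends to zero.
\end{proof}

\subsection{Flattening the vertical velocity}

\begin{prop}\label{flat}
Let $(\psi,R)$ be a subsolution with $|\partial_xu^2|\leq\Gamma$, where $\Gamma\geq1$. Let $\delta,\eps\in(0,1)$ and $1\leq m<\infty$. There exist a subsolution $(\tilde\psi,\tilde R)$ and a function $a$ adapted to $\tilde u$, with $a^2\leq\tilde R$, such that
\begin{equation}\label{flat1}
|\tilde\psi-\psi|+|\tilde u-u|\leq\eps,\qquad|\partial_x\tilde u^2|\leq2\Gamma+\eps,\qquad\Vert\tilde R-a^2\Vert_{\infty,m}\leq\eps,
\end{equation}
and, for all $1\leq p\leq\infty$ and $1\leq q<\infty$,
\begin{equation}\label{flat2}
\Vert\tilde R\Vert_{p,q}+\norm{\partial_x(\tilde u-u)}_{p,q}\leq C_0\big(\delta^{-1}\norm R_{p,q}+\Gamma\delta^{1/q}\big).
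\end{equation}
The constant $C_0$ is absolute.
\end{prop}

\begin{proof}
Put $\gamma=\partial_xu^2$, and extend $R$ and $\gamma$ by zero to all $t\in\R$. We shall choose a small $\eta\in(0,\frac14)$, then a large integer $N$, and finally a small length $\ell$. In this proof $C$ depends only on $\norm R_{L^\infty}$, whereas the constants in $O(\cdot)$ may depend on everything except $\ell$.

By a \emph{profile of width $\sigma\in(0,\frac12)$} we mean a smooth, even, $1$-periodic function with mean zero which equals $1$ on $[-\sigma,\sigma]$. We fix a profile $G_*$ of width $\frac12-\eta$, and set $\gamma_*=\eta/\norm{G_*}_{L^\infty}$.\\

\noindent$\bullet$~\textbf{The cells}\\
Divide $(0,1)^2$ into open squares $B_1,\dots,B_{N^2}$ of side $1/N$. The cells are
$$\mathcal C=\Big(\frac i{N^3}+\frac nN,\ \frac i{N^3}+\frac{n+1}N\Big)\times B_i,\qquad1\leq i\leq N^2,\quad n\in\Z .$$
Let $R_0$ and $\gamma_0$ be the values of $R$ and $\gamma$ at the center of a cell. We take $N$ so large that $2N^{-2}\leq\eta$ and that, on every cell,
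\begin{equation}\label{cellosc}
|R-R_0|\leq\eta/2,\qquad|\gamma-\gamma_0|\leq\eta\gamma_* .
\end{equation}
Cells over different squares begin and end at different times. We can therefore choose open boxes $\mathcal C''\Subset\mathcal C'\Subset\mathcal C$ such that every slice of $Q\setminus\bigcup\mathcal C''$ has measure at most $2N^{-2}\leq\eta$. Let $\rho\in C_c^\infty(\mathcal C)$ satisfy $0\leq\rho\leq1$ and $\rho=1$ on $\mathcal C'$.

A cell is \emph{active} if $R_0>\eta$. On such a cell $R\geq R_0/2>0$, so the cell is contained in $Q$. To each active cell we attach a slope $k\neq0$ and a profile $G$, whose width is denoted by $\sigma$.

\emph{Type I: $|\gamma_0|\leq\gamma_*$.} We take $k=1$ and $G=G_*$.

\emph{Type II: $|\gamma_0|>\gamma_*$.} We define $\delta'$ and $k$ by
$$\delta'=\min\Big(\delta,\frac{R_0}{2|\gamma_0|}\Big),\qquad k+\frac1k=\frac{R_0}{\delta'\gamma_0}.$$
The last quotient has modulus at least $2$, so a real $k$ exists. We take $G=(1+\delta')\beta-\delta'$, where $\beta$ is an even mollification of the periodized indicator function of the centered interval of length $\delta'/(1+\delta')$. If the mollification is fine enough, then $G$ is a profile of some width $\sigma$, we have $-\delta'\leq G\leq1$, and
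\begin{equation}\label{G}
G(s)=-\delta'\quad\text{whenever}\quad\operatorname{dist}(s,\Z)\geq\min(\sigma+\eta,\delta'/2).
\end{equation}

\noindent$\bullet$~\textbf{The laminate}\\
Consider an active cell. Let $H$ be the even periodic function with $H''=G$ and $H(0)=0$, so that $H(s)=s^2/2$ on $[-\sigma,\sigma]$. Let $\chi_1\in C_c^\infty(-\frac12,\frac12)$ be equal to $1$ on $[-\sigma,\sigma]$. For $|s|\leq\frac12$ we define
$$J_\ell(t,x,z,s)=s^2\int_0^1\xi\,\gamma(t,x-\xi\ell s,z)\,d\xi,\qquad\Psi_\ell=\gamma H(s)+\chi_1(s)(J_\ell-J_0),$$
and we extend $\Psi_\ell$ periodically in $s$. This function is smooth in $(\ell,t,x,z,s)$. It satisfies $\Psi_0=\gamma H$, and $\Psi_\ell=J_\ell$ for $|s|\leq\sigma$. From now on $s=(x+kz)/\ell$, and on the cell we set
$$\phi=-\ell^2\rho\,\Psi_\ell,\qquad\Sigma=\Big(k+\frac1k\Big)\rho\gamma\,G(s),\qquad\varpi=-\frac1k\rho\gamma\,G(s).$$
These three functions are set to zero outside the active cells. The field $w=\nabla^\perp\phi$ satisfies
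\begin{equation}\label{w}
w=\ell\rho\gamma H'(s)\,(k,-1)+O(\ell^2),\qquad\partial_xw=\rho\gamma G(s)\,(k,-1)+O(\ell).
\end{equation}

For $n\in\Z$, the set $O=\mathcal C'\cap\{|s-n|<\sigma\}$ is flat for $\tilde u=u+w$. Indeed, let $X=n\ell-kz$. On $O$ we have $\ell(s-n)=x-X$, and so
$$\phi=-\int_X^x(x-y)\,\gamma(t,y,z)\,dy,\qquad\tilde u^2=u^2+\partial_x\phi=u^2(t,n\ell-kz,z).$$
These sets are pairwise disjoint, and only finitely many of them are nonempty.\\

\noindent$\bullet$~\textbf{The error}\\
We expand the field $f$ of \eqref{f} in powers of $\ell$. The terms of order $\ell^{-1}$ come from $-\partial_x^2w$, $\partial_x\Sigma\,e_1$ and $\nabla\varpi$. Their sum is
$$\ell^{-1}\rho\gamma G'(s)\Big[(-k,1)+\Big(k+\frac1k,0\Big)-\Big(\frac1k,1\Big)\Big]=0 .$$
The terms $\partial_tw$, $w\cdot\nabla w$ and $w\cdot\nabla u$ are $O(\ell)$. Every term of order one in $u\cdot\nabla w-\partial_x^2w$ is an $s$-derivative of a periodic function, and those coming from $\Sigma$ and $\varpi$ are multiples of $G(s)$. Thus, on each active cell,
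$$f=f_0(t,x,z,s)+O(\ell),$$
where $f_0$ is smooth, independent of $\ell$, compactly supported in the cell, and has mean zero in $s$. Since $\partial_xs=1/\ell$ and $\partial_zs=k/\ell\neq0$, Lemma \ref{osc} gives $\mathcal Kf=O(\ell)$.\\

\noindent$\bullet$~\textbf{The new stress}\\
On a cell of type I we have $|\gamma|\leq2\gamma_*$, and hence $|\Sigma|\leq4\eta$. On a cell of type II, \eqref{cellosc} gives $|\gamma/\gamma_0-1|\leq\eta$, and
$$\Sigma=\rho\,\frac{R_0}{\delta'}\,\frac\gamma{\gamma_0}\,G(s).$$
It follows that $R+\Sigma\geq-C\eta$ on $Q$, and that on cells of type II
\begin{equation}\label{empty}
|R+\Sigma|\leq C\eta\quad\text{wherever }\rho=1\text{ and }G(s)=-\delta'.
\end{equation}
Let $E$ be the set of points in cells of type II where $G(s)\neq-\delta'$. By \eqref{G}, its slices have measure at most $2\delta$ when $\ell$ is small. On these cells, $|\Sigma|\leq2R_0\leq4R$ outside $E$, and $|\Sigma|\leq2R_0/\delta'\leq4R/\delta+4\Gamma$ on $E$. Therefore
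\begin{equation}\label{Sigma}
|\Sigma|\leq4\delta^{-1}R+4\Gamma\mathbf 1_E+4\eta\quad\text{on }Q.
\end{equation}
For small $\ell$, Lemma \ref{absorb} applies with $M=C\eta$. It gives a subsolution $(\tilde\psi,\tilde R)$, with $\tilde\psi=\psi+\phi$, such that $\tilde R\leq R+\Sigma+C\eta$, and $\tilde R>0$ on the boxes $\mathcal C'$ of the active cells.

Since $|(k,-1)|\leq|k+1/k|$, we have $|\partial_xw|\leq|\Sigma|+O(\ell)$ by \eqref{w}. Hence \eqref{Sigma} implies \eqref{flat2}, as soon as $C\eta+O(\ell)\leq\delta$. The first bound in \eqref{flat1} holds for small $\ell$. For the second, we write $\partial_x\tilde u^2=\gamma(1-\rho G)+O(\ell)$. We have $|1-\rho G|\leq2$ on cells of type II, and $|\gamma G|\leq2\eta$ on cells of type I.\\

\noindent$\bullet$~\textbf{The amplitude}\\
For each flat set $O$ above, choose $\chi_O\in C_c^\infty(O)$ with $0\leq\chi_O\leq1$, equal to $1$ on $\overline{\mathcal C''}\cap\{|s-n|\leq\sigma-\eta\}$. Then $a=\sum_O\chi_O\sqrt{\tilde R}$ is adapted to $\tilde u$, and $a^2\leq\tilde R$.

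Let $Z$ be the union of $Q\setminus\bigcup\mathcal C''$ and of the set of points in active cells where $|\operatorname{dist}(s,\Z)-\sigma|\leq\eta$. For small $\ell$, its slices have measure at most $6\eta$. A point outside $Z$ is in one of three situations: its cell is not active, or some $\chi_O$ equals $1$ there, or \eqref{empty} applies. In each case $\tilde R-a^2\leq C\eta$. Using \eqref{Sigma} on $Z$, we find
$$\Vert\tilde R-a^2\Vert_{\infty,m}\leq C\eta+C(\delta^{-1}+\Gamma)\,\eta^{1/m}.$$
This is at most $\eps$ if $\eta$ was chosen small enough.
\end{proof}

\subsection{Vertical oscillations}

We fix $b\in[0,1)$. A pair $(p,q)\in[1,\infty]\times[1,\infty)$ is called \emph{admissible} if
\begin{equation}\label{adm}
\frac bp+\frac{2-b}q>1 .
\end{equation}
The pair $(\infty,1)$ is always admissible.

\begin{prop}\label{wave}
Let $(\psi,R)$ be a subsolution, and let $a$ be adapted to $u$, with $a^2\leq R$. Let $g$ be smooth and $1$-periodic, with $\int_0^1g=0$ and $\int_0^1g^2=1$. Let $\mathcal F$ be a finite set of admissible pairs, and let $\eps>0$. There exists a subsolution $(\tilde\psi,\tilde R)$ such that
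\begin{equation}\label{wave0}
|\tilde\psi-\psi|+|\partial_x(\tilde u^2-u^2)|\leq\eps
\end{equation}
and, for all $(p,q)\in\mathcal F$,
\begin{align}
\Vert\tilde R\Vert_{p,q}&\leq\norm{R-a^2}_{p,q}+\eps,\label{wave1}\\
\norm{\tilde u-u}_{2p,2q}&\leq\norm g_{L^{2q}(0,1)}\norm a_{2p,2q}+\eps,\label{wave2}\\
\norm{\partial_x(\tilde u-u)}_{p,q}&\leq\norm g_{L^q(0,1)}\norm{\partial_xa}_{p,q}+\eps.\label{wave3}
\end{align}
\end{prop}

\begin{proof}
We shall choose a large $\lambda\geq1$, then a small $\tau$ with $1/\tau\in\mathbb N$, and finally a large $\mu$. The constant $C$ is independent of these three parameters. The constants in $O(\tau)$ may depend on $\lambda$, and those in $O(\mu^{-1})$ may depend on $\lambda$ and $\tau$.\\

\noindent$\bullet$~\textbf{The tilt}\\
Fix $\omega_0\in C_c^\infty(\frac13,\frac23)$ with integral one. Fix also $\omega_1\in C_c^\infty(0,1)$ with $0\leq\omega_1\leq1$ and $\omega_1=1$ on $[\frac13,\frac23]$. We define two smooth $1$-periodic functions $h$ and $L$ by
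$$h(0)=0,\qquad h'(r)=1-\lambda^2\omega_0(\lambda^2r),\qquad L(r)=\lambda\,\omega_1(\lambda^2r)\qquad(0\leq r<1).$$
From now on
$$r=\frac t\tau+\lambda^{-b}z,\qquad\Lambda(t,z)=L(r).$$
Since $\Lambda=\lambda$ wherever $h'(r)\neq1$, we have
\begin{equation}\label{hL}
|1-h'(r)|\leq C\Lambda^2 .
\end{equation}
The function $\Lambda$ vanishes unless $r\in[0,\lambda^{-2}]+\Z$. The slices of this set have measure at most $\lambda^{b-2}$, and they are empty outside a set of times of measure at most $2\lambda^{-b}$. Hence, uniformly in $\tau$,
\begin{equation}\label{Lambda}
\norm\Lambda_{p,q}\leq2\lambda^{1-\frac bp-\frac{2-b}q}.
\end{equation}
For admissible pairs, this tends to zero as $\lambda\to\infty$.\\

\noindent$\bullet$~\textbf{The perturbation}\\
We work separately on each flat set $O$ entering the definition of $a$. The perturbations will have disjoint supports, and we add them up at the end. On $O$ we have $u^2=V(t,z)$. Let $D=\partial_t+V\partial_z$, and let $\zeta(t,z)$ solve $D\zeta=0$ with $\zeta(0,z)=z$. Then $\zeta$ is smooth and $\partial_z\zeta>0$.

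For a function $W(t,x,z,\theta)$, periodic with mean zero in $\theta$, we put
$$\mathcal A(W)\bydef\partial_x(u^1W)+W\partial_xW-(\partial_\theta^{-1}\partial_xW)\,\partial_\theta W-\partial_x^2W .$$
An integration by parts in $\theta$ gives $\int_0^1\mathcal A(W)\,d\theta=\partial_x\int_0^1W^2d\theta$. We define on $O$
$$W_0=a\,g(\theta),\qquad F=DW_0+\mathcal A(W_0)-\partial_x(a^2),\qquad W=W_0-\tau h(r)F .$$
By the preceding identity, $F$ and $W$ have mean zero in $\theta$. They vanish outside the support of $a_O$. Choose $\chi_2\in C_c^\infty(O)$ equal to $1$ near this support, and set
$$\Theta=\mu\zeta(t,z)+\Lambda(t,z)\,x,\qquad\phi=-\frac1{\mu\,\partial_z\zeta}\Big((\partial_\theta^{-1}W)(t,x,z,\Theta)+\frac12\chi_2\,x^2D\Lambda\Big).$$
The second term in $\phi$ produces the small shear which tilts the phase. We take $\Sigma=-a^2$ and $\varpi=0$.

In what follows, derivatives of $W$ are taken with $\theta$ as an independent variable, and are then evaluated at $\theta=\Theta$. Where $\chi_2=1$, the field $w=\nabla^\perp\phi$ is given by
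\begin{equation}\label{w2}
w^1=W+O(\mu^{-1}),\qquad w^2=-\frac1{\mu\,\partial_z\zeta}\big(\partial_\theta^{-1}\partial_xW+\Lambda W+xD\Lambda\big).
\end{equation}
Outside the support of $a_O$, the field $w$ and all its derivatives are $O(\mu^{-1})$.\\

\noindent$\bullet$~\textbf{The error}\\
Let $\tilde D=\partial_t+(u+w)\cdot\nabla$. Using $D\zeta=0$ and \eqref{w2}, we find, where $\chi_2=1$,
\begin{align*}
\tilde D\Theta&=xD\Lambda+(u^1+W)\Lambda+\mu\,\partial_z\zeta\,w^2+O(\mu^{-1})\\
&=\Lambda u^1-\partial_\theta^{-1}\partial_xW+O(\mu^{-1}).
\end{align*}
In particular, $\tilde D\Theta$ and $\partial_x\Theta=\Lambda$ are bounded independently of $\mu$. Both $w^1-W$ and $w^2$ have the form $\mu^{-1}Y(t,x,z,\Theta)$, with $Y$ smooth, periodic and independent of $\mu$. They therefore remain $O(\mu^{-1})$ after applying $\tilde D$, $\partial_x$ or $\partial_x^2$.

Since $\partial_xu^2=0$ on $O$, the second component of the error \eqref{f} is
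$$f^2=\tilde Dw^2+w^2\partial_zu^2-\partial_x^2w^2=O(\mu^{-1}).$$
For the first component we obtain
$$f^1=DW+\mathcal A(W)-\partial_x(a^2)+\Lambda\big(u^1\partial_\theta W-2\partial_x\partial_\theta W\big)-\Lambda^2\partial_\theta^2W+O(\mu^{-1}).$$
Now $W-W_0$ is $O(\tau)$, together with its derivatives in $x$ and $\theta$. Also $Dr=\tau^{-1}+\lambda^{-b}V$, so that $DW=DW_0-h'(r)F+O(\tau)$. By the definition of $F$,
$$f^1=\big(1-h'(r)\big)F-\Lambda^2\partial_\theta^2W_0+\Lambda\big(u^1\partial_\theta W_0-2\partial_x\partial_\theta W_0\big)+O(\tau)+O(\mu^{-1}).$$

We fix $(t,z)$ and integrate in $x$. If $\Lambda(t,z)=0$, the three explicit terms vanish, by \eqref{hL}. Otherwise, the phase $\Theta$ is affine in $x$ with slope $\Lambda$. The functions $F$ and $\partial_\theta^2W_0$ have mean zero in $\theta$ and do not depend on $\lambda,\tau,\mu$. By Lemma \ref{osc} and \eqref{hL}, the primitives of the first two terms are thus bounded by $C\Lambda$. The third term is itself bounded by $C\Lambda$. Summing over the finitely many sets $O$, we arrive at
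\begin{equation}\label{Kf}
|\mathcal Kf|\leq C\Lambda+O(\tau)+O(\mu^{-1}).
\end{equation}

\noindent$\bullet$~\textbf{Choice of the parameters}\\
From \eqref{w2} and the form of the remainders, we also have
\begin{equation}\label{wb}
|w|\leq|a\,g(\Theta)|+O(\tau)+O(\mu^{-1}),\qquad|\partial_xw|\leq|\partial_xa\;g(\Theta)|+C\Lambda+O(\tau)+O(\mu^{-1}).
\end{equation}
By \eqref{Lambda}, we can fix $\lambda$ such that $C\norm\Lambda_{p,q}\leq\eps/8$ for all $(p,q)\in\mathcal F$ and all $\tau$. We then fix $\tau$ such that the remainders in \eqref{Kf} and \eqref{wb} are at most $\eps/8$ for all large $\mu$.

Since $R+\Sigma=R-a^2\geq0$, Lemma \ref{absorb} applies with $M=C\Lambda+\eps/8$. This gives a subsolution with $\tilde\psi=\psi+\phi$ which satisfies \eqref{wave1}. The bound \eqref{wave0} holds for large $\mu$, because $\phi$ and $\partial_xw^2$ are $O(\mu^{-1})$.

Finally, let $A$ be continuous with compact support in $O$, and let $1\leq n<\infty$. Taking $\zeta$ as the variable of integration in place of $z$, and averaging over the periods of $g$, we get
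$$\int_{(0,1)^2}|A\,g(\Theta)|^n\,dx\,dz\longrightarrow\norm g_{L^n(0,1)}^n\int_{(0,1)^2}|A|^n\,dx\,dz\qquad(\mu\to\infty),$$
uniformly in $t$. With $A=a_O$ and $A=\partial_xa_O$, this and \eqref{wb} yield \eqref{wave2} and \eqref{wave3} for large $\mu$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{th1}}

We first show that the sequence $(\mathcal D_j)$ is bounded. By Proposition \ref{flux}, the number
$$X_j\bydef\sup_{m\geq j}2^{(j-m)/2}\mathcal D_m$$
is finite. For $m\geq j$ we have
$$\sum_{n\geq m}2^{m-n}\mathcal D_n\leq X_j\sum_{n\geq m}2^{m-n}2^{(n-j)/2}\leq4\cdot2^{(m-j)/2}X_j .$$
We apply \eqref{fluxest} at the index $m$ and at time $T$, multiply by $2^{j-m}$, and take the supremum over $m\geq j$. This gives
$$X_j^2\leq\frac12\norm{u_0}_{L^2}^2+4\big(\sup_m\eps_m\big)X_j .$$
Hence $\mathcal D_j\leq X_j$ is bounded independently of $j$.

It follows that $\nabla_hu\in L^2_TL^2$, that $\nabla_hS_ju\to\nabla_hu$ in this space, and that the right-hand side of \eqref{fluxest} tends to zero. In particular, $\norm{S_ju(t)}_{L^2}^2$ converges uniformly on $[0,T]$. For $m>j$ we have $S_j=S_jS_m$. Since $(1-\chi)^2\leq1-\chi^2$, we deduce that
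$$\norm{S_mu(t)-S_ju(t)}_{L^2}^2\leq\norm{S_mu(t)}_{L^2}^2-\norm{S_ju(t)}_{L^2}^2 .$$
Thus $S_ju$ converges to $u$ in $\mathcal C([0,T];L^2)$, and \eqref{EE} follows from \eqref{fluxest}.\qed

\subsection{Proof of Theorem \ref{th2}}

We first take $d=2$. In case (i) the number $b$ is given, and in case (ii) we take $b=0$. Let $(p_j,q_j)_{j\geq0}$ enumerate the admissible pairs with $p_j\in\mathbb Q\cup\{\infty\}$ and $q_j\in\mathbb Q$, starting with $(p_0,q_0)=(\infty,1)$. Since \eqref{adm} is a strict inequality, every admissible pair satisfies $p\leq p_j$ and $q\leq q_j$ for some $j$.\\

\noindent$\bullet$~\textbf{The first subsolution}\\
Let $\psi_0=\vartheta_0(t)\sin(\pi x)\sin(\pi z)$, where $\vartheta_0\in C_c^\infty(0,1)$ and $\max|\vartheta_0|=1$. We set
$$R_0=-\mathcal K\mathcal N(\nabla^\perp\psi_0)+\vartheta_1(t),$$
where $\vartheta_1\in C_c^\infty(0,1)$ is non-negative and large enough on the support of $\vartheta_0$. By \eqref{K}, the pair $(\psi_0,R_0)$ is a subsolution.

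Let $\Gamma_n=3^n\max(1,\norm{\partial_x^2\psi_0}_{L^\infty})$. We choose $\delta_n\in(0,1)$, and then $\eps_n$, so that
$$\Gamma_n\delta_n^{1/q_j}\leq4^{-n}\quad(0\leq j\leq n),\qquad\eps_n=4^{-n-2}\delta_{n+1}.$$

\noindent$\bullet$~\textbf{The iteration}\\
Suppose that $(\psi_n,R_n)$ is a subsolution with $|\partial_xu_n^2|\leq\Gamma_n$. We apply Proposition \ref{flat} with the parameters $\Gamma_n,\delta_n,\eps_n$ and $m=\max_{j\leq n+1}q_j$. This gives an intermediate subsolution and an amplitude $a_n$. To these we apply Proposition \ref{wave}, with $\eps=\eps_n$, $\mathcal F=\{(p_j,q_j):j\leq n+1\}$, and the following function $g$.
\begin{itemize}
\item In case (i), $g(\theta)=\sqrt2\cos(2\pi\theta)$.
\item In case (ii), $g(\theta)=N^{1/2}g_0(N\theta)$ on $[0,1)$, where $g_0\in C_c^\infty(0,1)$ satisfies $\int g_0=0$ and $\int g_0^2=1$. Here $q_j<2$ for all $j$. We can therefore take $N$ so large that $\norm g_{L^{q_j}}\norm{\partial_xa_n}_{L^\infty}\leq\eps_n$ for $j\leq n+1$.
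\end{itemize}
The result is a subsolution $(\psi_{n+1},R_{n+1})$ with $|\partial_xu_{n+1}^2|\leq2\Gamma_n+2\eps_n\leq\Gamma_{n+1}$, so the iteration continues. By \eqref{flat1}, \eqref{wave0} and \eqref{wave1},
\begin{equation}\label{it}
|\psi_{n+1}-\psi_n|\leq2\eps_n,\qquad\norm{R_{n+1}}_{p_j,q_j}\leq2\eps_n\leq4^{-n-1}\delta_{n+1}\quad(j\leq n+1).
\end{equation}

\noindent$\bullet$~\textbf{Convergence}\\
Fix $j$, and let $n\geq\max(j,1)$. By \eqref{it} and the choice of $\delta_n$, the right-hand side of \eqref{flat2} at step $n$ is at most $2C_04^{-n}$ for the pair $(p_j,q_j)$. In particular,
$$\norm{a_n}_{2p_j,2q_j}^2\leq2C_04^{-n}.$$
In case (i), \eqref{flat1} and \eqref{wave2} now give
$$\norm{u_{n+1}-u_n}_{2p_j,2q_j}\lesssim2^{-n}.$$
In case (ii) this bound still holds for $j=0$, because $\norm g_{L^2}=1$. In addition, \eqref{flat2} and \eqref{wave3} give, for every $j$,
$$\norm{\partial_x(u_{n+1}-u_n)}_{p_j,q_j}\lesssim4^{-n}.$$

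In both cases, $u_n$ converges in $\mathcal C([0,1];L^2(\T^2))$ to a divergence free field $u$ with $u(0)=u(1)=0$. Moreover $R_n\to0$ in $L^\infty_TL^1$. Passing to the limit in the equation, we see that $u$ is a weak solution of \eqref{NSh}.

In case (i), the convergence holds in $L^{2p}_TL^{2q}$ for every admissible $(p,q)$, which is the stated range of exponents. In case (ii), $\partial_xu_n$ converges in $L^\infty_TL^q$ for all $q<2$. The statements about continuity in time follow because the $u_n$ are smooth.

By \eqref{it}, $\psi_n$ converges uniformly to a function $\psi$ with $|\psi-\psi_0|\leq\sum_n2\eps_n\leq\frac16$. Thus $\psi\neq0$. Since $\psi$ is odd in $x$, we conclude that $u=\nabla^\perp\psi\neq0$.

For $d\geq3$, the field $\big(u^1(t,x_1,x_d),0,\dots,0,u^2(t,x_1,x_d)\big)$ is a weak solution on $\T^d$ with the same properties.\qed

\subsection{Proof of Corollary \ref{cor}}

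Assume (c), and let $\kappa=\frac q{2(q-2)}\leq1$. Then $\norm u_{L^4}\leq\norm u_{L^2}^{1-\kappa}\norm u_{L^q}^\kappa$ and $4\kappa\leq p$. Hence every finite energy solution in $L^p_TL^q$ belongs to $L^4_{t,x}$, and Theorem \ref{th1} gives (a). It is clear that (a) implies (b).

Assume now that (c) fails. If $q<4$, Theorem \ref{th2}(i) with $b=0$ contradicts (b). Otherwise $q\geq4$ and $\frac1p+\frac1q>\frac12$. Since $q<\infty$, this inequality remains true when $p$ is replaced by $\max(p,2)$, so we may assume $p\geq2$. For $b<1$ close to $1$ we then have $\frac bp+\frac{2-b}q>\frac12$, and Theorem \ref{th2}(i) again contradicts (b).\qed

\end{document}
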